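\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage{mathptmx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{que}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\orb}{\mathrm{Orb}}

\begin{document}
\title{A short proof of discrete spectrum on dendrites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Fory\'s-Krawiec, Hant\'akov\'a, Kupka, Oprocha and Roth that invariant measures of a zero-entropy dendrite map have discrete spectrum whenever the endpoint set has countable closure. The proof needs only that the endpoint set itself is countable, so it also settles the case they left open.
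\end{abstract}

\maketitle

\section{Introduction}

By a \emph{dynamical system} $(X,f)$ we mean a continuous self-map $f$ of a compact metric space $X$. Compact connected metric spaces are called \emph{continua}. The spaces studied here are \emph{dendrites}, the locally connected continua in which no circle can be embedded. We write $E(X)$ for the set of endpoints of a dendrite $X$.

Interest in the spectrum of one-dimensional maps comes largely from Sarnak's M\"obius Disjointness Conjecture, which is known for systems whose invariant measures all have discrete spectrum \cite[Theorem 1.2]{HWY}. Li, Oprocha and Zhang \cite{LOZ} showed that zero-entropy maps of graphs and quasi-graphs are such systems, and they raised the following problem \cite[Question 1.1]{LOZ}.

\begin{que}\label{que:main}
On which one-dimensional continua does zero topological entropy force every invariant measure to have discrete spectrum?
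\end{que}

They ruled out dendrites with uncountably many endpoints and asked whether all other dendrites qualify \cite[Question 1.4]{LOZ}. Fory\'s-Krawiec, Hant\'akov\'a, Kupka, Oprocha and Roth proved that $X$ qualifies if $\overline{E(X)}$ is countable \cite[Theorem 4.3]{FHKOR}. Theirs is the only proof of this theorem known to us. It starts from Askri's description of infinite minimal sets by nested cycles of subdendrites \cite{Askri2} and builds almost one-to-one factor maps onto odometers. It then excludes periodic points from the $\omega$-limit sets of non-periodic recurrent points, and uses interval dynamics to deduce that recurrent points are minimal. Finally it splits the measure into countably many parts, some of which are handled by the theorem of \cite{LOZ} on graph maps.

In this paper we prove the theorem without any of these steps. We show that almost every point is regularly recurrent, and discrete spectrum follows at once. Apart from basic facts about dendrites and entropy, we need only the Poincar\'e recurrence theorem and two observations about a point $x$ which keeps returning to an arc. First, eventually periodic points of that arc accumulate at $x$ (Lemma~\ref{lem:periodic}). Second, if the entropy is zero, then for each eventually periodic point $a$ some iterate of $f$ keeps the whole orbit of $x$ on one side of $a$ (Lemma~\ref{lem:trap}). So two such points, one on each side of $x$, trap the orbit of $x$ under an iterate.

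Both observations have precursors. The first is a variant of the theorem that recurrent points are limits of periodic points. This is due to Coven and Hedlund \cite{CH} for the interval, to Mai and Shi \cite{MaiShi} for dendrites with countably many endpoints, and to Blokh \cite{Blokh} for recurrent points ``of arc type'' in any dendrite. Our notion of recurrence along an arc is adapted from Blokh's. By allowing eventually periodic points we can place them on the given arc. The second observation rests on a horseshoe formed by a fixed point, one of its preimages and a recurrent point between them. This device comes from interval dynamics \cite{BC}, and it was used on dendrites by Askri \cite{Askri}, by el Abdalaoui and Devianne \cite[Section 3]{AD} and in \cite[Lemma 3.4]{FHKOR}. Here it is applied to a single arc joining two points of an orbit, so that nothing has to be known about the $\omega$-limit set.

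In Section~\ref{sec:rec} we prove the two lemmas and derive regular recurrence (Proposition~\ref{prop:regular}). In Section~\ref{sec:spectrum} we conclude that all invariant measures have discrete spectrum (Theorem~\ref{thm:main}). The arcs we use may contain branch points, so it is enough that $E(X)$ be countable. This answers \cite[Question 1.4]{LOZ}, and with it Question~\ref{que:main} for dendrites. The same two lemmas show that recurrent points are minimal when $E(X)$ is countable (Theorem~\ref{thm:recmin}), as conjectured in \cite{FHKOR}. That result is not used in the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}

Let $(X,f)$ be a dynamical system. We write $\orb_f(x)=\{f^n(x)\colon n\geq0\}$, and $\omega_f(x)$ denotes the set of limits of subsequences of $(f^n(x))_{n\geq 0}$. The set $\omega_f(x)$ is closed and invariant, and it does not change when $x$ is replaced by another point of its orbit. A point $x$ is \emph{eventually periodic} if its orbit is finite, and \emph{recurrent} if $x\in\omega_f(x)$. It is \emph{regularly recurrent} if each of its neighborhoods contains $\orb_{f^N}(x)$ for some $N\in\mathbb N=\{1,2,\dots\}$. In particular, periodic points are regularly recurrent. A point is \emph{minimal} if it lies in a set which is minimal among nonempty closed invariant sets.

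Now let $X$ be a dendrite with more than one point. A point $x$ is an \emph{endpoint} if $X\setminus\{x\}$ is connected, and a \emph{branch point} if $X\setminus\{x\}$ has at least three components. The unique arc with ends $x$ and $y$ is denoted by $[x,y]$, with the convention $[x,x]=\{x\}$, and $(x,y)=[x,y]\setminus\{x,y\}$. We use the following textbook facts \cite[Chapter X]{Nadler}.

\begin{enumerate}
\item[(D1)] A connected set containing $x$ and $y$ contains $[x,y]$. Hence $[x,y]\subset[x,z]\cup[z,y]$ for every $z$, and $f([x,y])\supset[f(x),f(y)]$ for every continuous $f\colon X\to X$. The components of $X\setminus\{z\}$ are open, and points $x,y\neq z$ lie in different components if and only if $z\in(x,y)$.
\item[(D2)] Every subcontinuum $T\subset X$ is a dendrite and has the fixed point property. The \emph{first point map} $r_T\colon X\to T$ is a continuous retraction which is locally constant on $X\setminus T$ and satisfies $r_T(x)\in[x,t]$ for all $x\in X$ and $t\in T$.
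\item[(D3)] There are at most countably many branch points.
\end{enumerate}
We record two immediate consequences.
\begin{enumerate}
\item[(D4)] Let $x$ be a point of an arc $I$ which is neither an end of $I$ nor a branch point of $X$, and let $U\ni x$ be open in $X$. Then $r_I^{-1}(J)\subset U$ for every sufficiently small subarc $J\subset I$ containing $x$.
\item[(D5)] The set $X\setminus E(X)$ is covered by countably many arcs.
\end{enumerate}
For (D4), suppose $y\ne x$ and $r_I(y)=x$. Then $y$ and the two ends of $I$ lie in three different components of $X\setminus\{x\}$, which is excluded. So the compact set $r_I(X\setminus U)$ misses $x$. For (D5), take the arcs joining points of a countable dense set. If $x\notin E(X)$, this set meets two components of $X\setminus\{x\}$, so one of the arcs contains $x$.

Topological entropy is denoted by $h_{top}$. It satisfies $h_{top}(f^n)=n\,h_{top}(f)$ and does not increase on passing to subsystems or factors \cite{Walters}. We need the usual horseshoe criterion (cf.\ \cite{KKM}) only in the following easy form.
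\begin{enumerate}
\item[(H)] Let $h\colon X\to X$ be continuous and let $A_0,A_1$ be arcs with $A_0\cap A_1=\{s\}$. If $h(A_0)\cap h(A_1)\supset A_0\cup A_1$ and $h(s)\notin A_0\cup A_1$, then $h_{top}(h)\geq\log2$.
\end{enumerate}
Indeed, the compact invariant set $\bigcap_{n\geq0}h^{-n}(A_0\cup A_1)$ misses $s$, so itineraries with respect to $A_0,A_1$ define a continuous map from this set to the full $2$-shift. The covering relations and compactness make this map onto.

Finally, $M_f(X)$ stands for the set of $f$-invariant Borel probability measures. A measure $\mu\in M_f(X)$ has \emph{discrete spectrum} if the eigenfunctions of the operator $\varphi\mapsto\varphi\circ f$ span a dense subspace of $L^2_\mu(X)$.

\section{Recurrence along Arcs and Minimality}\label{sec:rec}

In this section $X$ is an arbitrary dendrite and $f\colon X\to X$ is continuous. Given an arc $I\subset X$, we call $x\in I$ \emph{$I$-recurrent} if, for every $N\in\mathbb N$, it is an accumulation point of the set $I\cap\orb_{f^N}(x)$. For such a point and any iterate $g=f^N$, the orbit $\orb_g(x)$ is infinite and $x\in\omega_g(x)$. Therefore:
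\begin{enumerate}
\item[(R)] No point of $\orb_g(x)$ is eventually periodic, and $t\in\omega_g(s)$ for all $s,t\in\orb_g(x)$.
\end{enumerate}

The first lemma holds regardless of entropy.

\begin{lem}\label{lem:periodic}
If $x$ is $I$-recurrent and $y=f^j(x)\in I$ for some $j\in\mathbb N$, then $(x,y)$ contains an eventually periodic point.
\end{lem}

\begin{proof}
Put $g=f^j$. Take three points of $I\cap\orb_g(x)$ and let $u$ be the middle one. The other two lie in different components of $X\setminus\{u\}$, and by (R) the $g$-orbit of $u$ visits both components. So $u\in(g^m(u),g^n(u))$ for some $m,n\in\mathbb N$. Choose $K$ so large that
\[
T=\bigcup_{k=0}^{K}g^k([x,y])
\]
contains $g^i(u)$ for $0\leq i\leq\max\{m,n\}$. Since $y=g(x)$, consecutive sets in this union meet, so $T$ is a continuum. It suffices to find a periodic point in $T$. Such a point is the image of an eventually periodic point of $[x,y]$, and the latter differs from $x$ and $y$ by (R).

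The map $G=r_T\circ g|_T\colon T\to T$ has a fixed point $c$. By (D1), $u$ lies in $[c,g^m(u)]$ or in $[c,g^n(u)]$, say in the latter. Put $H=G^n$, $u_0=g^n(u)$ and $u_1=u$. Then for $i=1$ we have
\[
u_i\in[c,u_{i-1}]\qquad\text{and}\qquad H(u_i)=u_{i-1}.
\]
Whenever these relations hold, $H([c,u_i])\supset[c,u_{i-1}]\ni u_i$, so we can choose $u_{i+1}$ which satisfies them with $i+1$ in place of $i$. The resulting sequence is monotone in the arc $[c,u_0]\subset T$, so it converges to a point $q$, and $H(q)=q$. No $u_i$ with $i\geq1$ is fixed by $H$, because $H^{i-1}(u_i)=u_1\neq u_0=H^i(u_i)$. Hence $H(u_{i+1})=u_i\neq q$ for $i\geq1$, and $H$ is not constant on any neighborhood of $q$ in $T$.

If we had $g(G^k(q))\notin T$ for some $0\leq k<n$, then by (D2) the map $G$ would be constant near $G^k(q)$, and $H$ would be constant near $q$. Thus $g(G^k(q))=G^{k+1}(q)$ for all $0\leq k<n$, which gives $g^n(q)=H(q)=q$.
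\end{proof}

The next lemma is the only place where zero entropy is exploited.

\begin{lem}\label{lem:trap}
Suppose that $h_{top}(f)=0$. Let $x$ be $I$-recurrent and let $a,b\in I$ be eventually periodic points with $x\in(a,b)$. Then $r_I(\orb_{f^N}(x))\subset(a,b)$ for some $N\in\mathbb N$.
\end{lem}

\begin{proof}
Choose an iterate $g$ of $f$ such that $p=g(a)$ is fixed by $g$. Then choose $j\in\mathbb N$ such that $y=g^j(x)$ lies in $I$ and is so close to $x$ that $r_I(p)\notin(x,y)$. We can write $\{x,y\}=\{s,t\}$ with $s\in[r_I(p),t]\subset[p,t]$. By (R) we have $s\neq t$ and $s\neq p$, so $s\in(p,t)$.

\textbf{Claim:} \emph{No iterate of $g$ maps a point of $[s,t]$ to $p$.}

Suppose that $z\in[s,t]$ and $g^k(z)=p$. By (R) we have $z\in(s,t)$, so $p,s,z,t$ lie on an arc in this order. Again by (R), there is $l>k$ such that $g^l(s)$ lies in the component of $X\setminus\{z\}$ containing $t$. For $h=g^l$ we then have
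\[
h(p)=h(z)=p\qquad\text{and}\qquad z\in(p,h(s)).
\]
Both $h([p,s])$ and $h([s,z])$ contain $[p,h(s)]$, hence they contain $[p,z]=[p,s]\cup[s,z]$. Also $h(s)\notin[p,z]$. By (H) this contradicts $h_{top}(f)=0$, and the claim is proved.

The set $\bigcup_{k\geq0}g^{jk}([x,y])$ is connected and contains $\orb_{g^j}(x)$. By the claim it misses $a$, since $g(a)=p$. So there is $N_a\in\mathbb N$ such that $a\notin[x,w]$ for all $w\in\orb_{f^{N_a}}(x)$. The same argument gives a number $N_b$ for $b$. Let $N=N_aN_b$ and $w\in\orb_{f^N}(x)$. Then $[x,r_I(w)]\subset[x,w]$ is a connected subset of $I$ which contains $x$ and misses both $a$ and $b$. Hence $r_I(w)\in(a,b)$.
\end{proof}

\begin{prop}\label{prop:regular}
If $h_{top}(f)=0$ and $I\subset X$ is an arc, then all but countably many $I$-recurrent points are regularly recurrent.
\end{prop}

\begin{proof}
Let $Q$ be the set of eventually periodic points in $I$. By Lemma~\ref{lem:periodic}, every $I$-recurrent point lies in $\overline Q$. Discard the branch points of $X$, the ends of $I$ and the ends of the components of $I\setminus\overline Q$. This removes a countable set, and each remaining $I$-recurrent point $x$ is a limit of points of $Q$ from both sides. Given an open set $U\ni x$, we can therefore use (D4) to find $a,b\in Q$ with $x\in(a,b)$ and $r_I^{-1}([a,b])\subset U$. By Lemma~\ref{lem:trap}, $\orb_{f^N}(x)\subset U$ for some $N$.
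\end{proof}

Proposition~\ref{prop:regular} is all that Section~\ref{sec:spectrum} requires. We close the present section by extending \cite[Theorem 3.5]{FHKOR}, where $\overline{E(X)}$ is assumed countable. Here we use two classical facts \cite[Chapters IV and V]{BC}. A point recurrent for $f$ is recurrent for every $f^N$, and a point which returns to each of its neighborhoods with bounded gaps has a minimal orbit closure.

\begin{thm}\label{thm:recmin}
If $E(X)$ is countable and $h_{top}(f)=0$, then all recurrent points of $f$ are minimal.
\end{thm}

\begin{proof}
Let $x$ be recurrent and not periodic, so that $L=\omega_f(x)=\overline{\orb_f(x)}$ is perfect. By (D5) and Baire's theorem, there are an arc $I$ and an open set $V$ with $\emptyset\neq V\cap L\subset I$. Each point of $V\cap\orb_f(x)$ is non-periodic and recurrent for every $f^N$, and its returns to $V$ lie in $I$. Thus it is $I$-recurrent. Replacing $x$ by a point of its orbit, which does not change $L$, we may assume that $x\in V$.

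Let $U\subset V$ be an open neighborhood of $x$. The uncountable set $U\cap L$ contains a point $z$ which is neither a branch point nor an end of $I$. By (D4) there is a subarc $J\subset I$ which is a neighborhood of $z$ in $I$ and satisfies $r_I^{-1}(J)\subset U$. The orbit of $x$ accumulates at $z$ within $I$, so it has three points $y_1,y,y_2\in J$ with $y\in(y_1,y_2)$. Of any two of them, one is an image of the other under an iterate of $f$. So Lemma~\ref{lem:periodic} gives eventually periodic points $a\in(y_1,y)$ and $b\in(y,y_2)$. By Lemma~\ref{lem:trap}, $\orb_{f^N}(y)\subset U$ for some $N$. Hence $x$ returns to $U$ with bounded gaps, and $L$ is minimal.
\end{proof}

\section{Discrete Spectrum When $E(X)$ Is Countable}\label{sec:spectrum}

Ergodic decomposition is of limited use for our problem. A zero-entropy interval map can have uncountably many non-atomic ergodic measures, and in general discrete spectrum of the ergodic components does not pass to the measure itself \cite[Section 2]{LOZ}. Regular recurrence avoids this difficulty, because the next lemma treats all invariant measures alike.

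\begin{lem}\label{lem:spectrum}
Let $(X,f)$ be a dynamical system and $\mu\in M_f(X)$. If $\mu$-almost every point is regularly recurrent, then $\mu$ has discrete spectrum.
\end{lem}

\begin{proof}
Given a continuous function $\varphi\colon X\to\mathbb R$, put
\[
\varphi_n(x)=\limsup_{k\to\infty}\varphi\bigl(f^{k\cdot n!}(x)\bigr).
\]
These Borel functions are uniformly bounded and satisfy $\varphi_n\circ f^{n!}=\varphi_n$. If $x$ is regularly recurrent and $\varepsilon>0$, there is $N$ with $|\varphi(f^{kN}(x))-\varphi(x)|\leq\varepsilon$ for all $k$, and then $|\varphi_n(x)-\varphi(x)|\leq\varepsilon$ for all $n\geq N$. So $\varphi_n\to\varphi$ almost everywhere, and hence in $L^2_\mu(X)$.

Any function $\psi$ with $\psi\circ f^m=\psi$ is a finite sum of eigenfunctions, since
\[
\psi=\sum_{\lambda^m=1}\psi_\lambda,\qquad\text{where}\quad
\psi_\lambda=\frac1m\sum_{i=0}^{m-1}\lambda^{-i}\,\psi\circ f^i
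\quad\text{satisfies}\quad\psi_\lambda\circ f=\lambda\psi_\lambda .
\]
Thus $\varphi$ lies in the closed span of the eigenfunctions. Real continuous functions span a dense subspace of $L^2_\mu(X)$, so the lemma follows.
\end{proof}

\begin{thm}\label{thm:main}
Let $f$ be a continuous self-map of a dendrite $X$ with $h_{top}(f)=0$. Suppose that $E(X)$ is countable, as is the case in particular when $\overline{E(X)}$ is countable. Then for each $\mu\in M_f(X)$, almost every point is regularly recurrent and $\mu$ has discrete spectrum.
\end{thm}

\begin{proof}
By the Poincar\'e recurrence theorem, every atom of $\mu$ is periodic. So almost every point of any given countable set is regularly recurrent.

Fix an arc $I\subset X$. For each $N\in\mathbb N$ and each member $U$ of a countable base of $X$, apply the Poincar\'e recurrence theorem to the map $f^N$ and the set $I\cap U$. This shows that almost every point of $I$ is either periodic or $I$-recurrent. By Proposition~\ref{prop:regular} and the previous paragraph, almost every point of $I$ is regularly recurrent.

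By (D5), $X$ is the union of countably many arcs and the countable set $E(X)$. Hence almost every point of $X$ is regularly recurrent, and Lemma~\ref{lem:spectrum} applies.
\end{proof}

Countability of $E(X)$ entered only in the last step. On an arbitrary dendrite, the same proof gives discrete spectrum for every invariant measure of a zero-entropy map which assigns measure zero to $E(X)$.

Conversely, every dendrite with uncountably many endpoints carries a zero-entropy map having an invariant measure without discrete spectrum; see \cite[Theorem 1.5]{LOZ} and the discussion following it. Together with Theorem~\ref{thm:main}, this settles Question~\ref{que:main} for dendrites.

\begin{cor}
A dendrite $X$ has countably many endpoints if and only if all invariant measures of all continuous zero-entropy self-maps of $X$ have discrete spectrum.
\end{cor}

\end{document}
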